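\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.08in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\SH}{\operatorname{SH}}
\newcommand{\CH}{\operatorname{CH}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\map}{\operatorname{map}}
\newcommand{\Rea}{\operatorname{Re}}
\newcommand{\one}{\mathbf 1}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\CP}{\mathbb{CP}}

\title{On the stable motivic homotopy types of rational threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
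We classify smooth projective stably rational complex threefolds up to
stable motivic equivalence. The unpolarized intermediate Jacobian and
four discrete invariants form a complete system. In particular, the
quintic del Pezzo threefold is stably equivalent to $\PP^3$, and an
irrational threefold can be stably equivalent to a rational one. The
main tool is a Lefschetz $(1,1)$-theorem for stable homotopy: if the
integral motive of $X\times Y$ comes from surfaces, then a stable map
between the complex points of $X$ and $Y$ is motivic exactly when it
respects the Hodge structures. This fails for products of three
elliptic curves. We also give a cycle-theoretic criterion for the
stable equivalence of simply connected surfaces.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

The classification of simply connected manifolds of real dimension four
and six is a classical part of topology. Asok and Morel raised the
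analogous problem of classifying smooth proper varieties up to
$\mathbb A^1$-weak equivalence, and solved it for rational
surfaces~\cite{AM}. We consider the stable form of their problem. Let
$\SH(\C)$ be the motivic stable homotopy category of the complex
numbers, and write $X_+$ for the suspension spectrum of a smooth
variety with a disjoint base point. We ask when
\[
  X_+\simeq Y_+\quad\text{in }\SH(\C).
\]
Such an equivalence identifies the values on $X$ and $Y$ of all
cohomology theories represented in $\SH(\C)$, together with their
stable operations. It induces a stable homotopy equivalence of the
complex points which preserves the Hodge structures. The difficulty is
the converse. It is a stable instance of the question of which homotopy
classes have algebraic representatives, surveyed by Asok, Bachmann and
Hopkins~\cite{ABH}.

Our principal result solves the stable problem for rational threefolds.
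All varieties below are smooth, projective, connected and complex
unless we say otherwise. A variety $X$ has a \emph{decomposition of the
diagonal} if, for a point $o\in X$, the class
$[\Delta_X]-[X\times o]$ in the integral Chow group is supported on
$V\times X$ for some closed subset $V\subsetneq X$. This is a
birational property, and stably rational varieties have it.

For such a threefold, let $J(X)$ be the intermediate Jacobian, let
$c_i=c_i(T_X)$ and $p_1=c_1^2-2c_2$, and put
\[
  P=H^2(X,\Z),\qquad \Lambda=\{x\in P: x^2\in 2H^4(X,\Z)\}.
\]
Let $b$ be the rank of $P$, and define $\rho$ by $[P:\Lambda]=2^\rho$.
Put $\epsilon=0$ if $3\mid x^3$ for all $x\in P$, and $\epsilon=1$
otherwise. Finally, assign to $X$ one of five \emph{types}.
\begin{itemize}
\item[I.] $c_1\in2P$, and $x^3$ is odd for some $x\in P$.
\item[II.] $c_1\in2P$, all $x^3$ are even, and $16\nmid p_1x$ for some
$x\in\Lambda$.
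\item[III.] $c_1\in2P$, all $x^3$ are even, and $16\mid p_1x$ for all
$x\in\Lambda$.
\item[IV.] $c_1\notin2P$, and $4\nmid c_1x^2$ for some $x\in\Lambda$.
\item[V.] $c_1\notin2P$, and $4\mid c_1x^2$ for all $x\in\Lambda$.
\end{itemize}

\begin{theorem}\label{thm:threefolds}
Let $X$ and $Y$ be threefolds with a decomposition of the diagonal. The
following are equivalent.
\begin{enumerate}
\item $X_+\simeq Y_+$ in $\SH(\C)$.
\item $J(X)\simeq J(Y)$ as unpolarized abelian varieties, and $X(\C)$
and $Y(\C)$ are stably homotopy equivalent.
\item $J(X)\simeq J(Y)$ as unpolarized abelian varieties, and $X$ and
$Y$ have the same $b$, $\rho$, $\epsilon$ and type.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:examples}
\leavevmode
\begin{enumerate}
\item The quintic del Pezzo threefold $V_5$ satisfies
$(V_5)_+\simeq\PP^3_+$. Every prime Fano threefold $V_{22}$ of genus
$12$ satisfies $(V_{22})_+\simeq Q_+$, where $Q$ is the quadric
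threefold.
\item There are an irrational threefold $X$ and a rational threefold
$Y$ with $X_+\simeq Y_+$.
\end{enumerate}
\end{corollary}

Theorem~\ref{thm:threefolds} rests on a comparison theorem valid in
every dimension. Write $M(X)$ for the integral motive of $X$, and put
$M\{n\}=M(n)[2n]$. We say that $X$ has \emph{motivic dimension at most
$m$} if $M(X)$ is a direct summand of a finite sum
$\bigoplus_iM(Z_i)\{n_i\}$ with $\dim Z_i\le m$. For example, a stably
rational variety of dimension $d\ge2$ has motivic dimension at most
$d-2$; see Lemma~\ref{lem:diagonal}.

\begin{theorem}\label{thm:lefschetz}
Suppose that $X\times Y$ has motivic dimension at most $2$, and let
$n\in\Z$. A map of spectra
\[
  f:\Sigma^\infty X(\C)_+\longrightarrow
  \Sigma^{2n}\Sigma^\infty Y(\C)_+
\]
is the Betti realization of a map $X_+\to\Sigma^{2n,n}Y_+$ in $\SH(\C)$
if and only if it induces a morphism of Hodge structures of type
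$(n,n)$ on rational cohomology.
\end{theorem}

The bound $2$ is sharp: the conclusion fails when $Y$ is a point and
$X$ is a very general product of three elliptic curves
(Proposition~\ref{prop:sharp}).

\begin{theorem}\label{thm:levelone}
Let $X$ and $Y$ have motivic dimension at most $1$. Then
$X_+\simeq Y_+$ in $\SH(\C)$ if and only if there is an equivalence
$\Sigma^\infty X(\C)_+\simeq\Sigma^\infty Y(\C)_+$ that preserves the
Hodge structures on cohomology.
\end{theorem}

For curves this says that the stable motivic type is equivalent to the
unpolarized Jacobian. It complements R\"ondigs's splitting of the top
cell of a curve with a theta characteristic~\cite{Ron}.

The closest earlier comparison theorems concern cellular objects.
Levine proved that $\pi_{i,0}\one$ is the classical stable
stem~\cite{Lev14}. After completion at a prime, cellular spectra over
$\C$ have topological models~\cite{GWX,Pst}. Asok, Bachmann and Hopkins
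have announced unstable comparison theorems for even cellular
varieties~\cite{ABH}. We use Levine's method of comparing the slice
tower with its realization. The new point is that the positive slices
of the sphere involve only positive Adams--Novikov filtration, and that
this shift by one degree is exactly what is needed to absorb the odd
and the transcendental cohomology of a surface. The whole obstruction
then lies in the zeroth slice, where it is Hodge-theoretic.

A product of two surfaces need not have motivic dimension at most $2$.
In the simply connected case, however, only one further obstruction
appears.

\begin{theorem}\label{thm:surfaces}
Let $X$ and $Y$ be simply connected surfaces. Then $X_+\simeq Y_+$ in
$\SH(\C)$ if and only if there is a correspondence
$Z\in\CH^2(X\times Y)$ that induces an isomorphism $M(X)\simeq M(Y)$
and satisfies
\begin{equation}\label{eq:square}
  Sq^2(Z)=\mathrm{pr}_Y^*c_1(T_Y)\cdot Z
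  \quad\text{in }\CH^3(X\times Y)/2.
\end{equation}
\end{theorem}

Unlike the preceding results, this criterion is stated in terms of
cycles, and we do not reduce it to Hodge theory. We make no claim about
unstable $\mathbb A^1$-homotopy types.

Section~\ref{sec:slices} proves a lifting theorem for compact motivic
spectra. Section~\ref{sec:hodge} deduces
Theorems~\ref{thm:lefschetz} and~\ref{thm:levelone}.
Section~\ref{sec:threefolds} computes the attaching map of the top cell
of a threefold and proves Theorem~\ref{thm:threefolds} and
Corollary~\ref{cor:examples}. Surfaces are treated in
Section~\ref{sec:surfaces}.

\section{Betti realization and the slice tower}\label{sec:slices}

In this section, we give a cohomological condition under which a
topological homotopy class with algebraic Hurewicz image is motivic.

We write $\one$ for the motivic sphere and $HA$ for the motivic
Eilenberg--Mac Lane spectrum of an abelian group $A$. Compact objects
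$E$ of $\SH(\C)$ are strongly dualizable~\cite{Riou}, with dual $DE$.
We identify motives with $H\Z$-modules~\cite{RO}, so that the motive of
$E$ is $H\Z\wedge E$. Betti realization $\Rea$ is an exact symmetric
monoidal functor to spectra. We measure its failure to be fully
faithful by the exact functor
\[
  \Phi(E)=\operatorname{fib}\bigl(\map(\one,E)\longrightarrow
  \Rea E\bigr).
\]
Thus $\pi_i\Phi(E)=0$ if and only if $\pi_{j,0}E\to\pi_j\Rea E$ is
injective for $j=i$ and surjective for $j=i+1$.

Let $f_{q+1}\one\to f_q\one\to s_q\one$ be the cofibre sequences of the
slice tower, with $f_0\one=\one$. We need the following results of
Levine. For (1) and (2), see~\cite{Lev14} and
also~\cite[Theorem 2.12]{RSO}. For (3),
see~\cite[Theorems 4 and 7.3]{Lev13}.

\begin{theorem}\label{thm:levine}
\leavevmode
\begin{enumerate}
\item The map $\one\to s_0\one$ is the unit of $H\Z$. For $q\ge1$,
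\[
  s_q\one\simeq\bigvee_{p\ge1}\Sigma^{2q-p,q}HA_{p,q},
  \qquad
  A_{p,q}=\operatorname{Ext}^{p,2q}_{MU_*MU}(MU_*,MU_*).
\]
For fixed $q$, these groups are finite and almost all zero.
\item The spectrum $\Rea HA$ is the classical Eilenberg--Mac Lane
spectrum of $A$, and $\Rea f_q\one$ is $(q-1)$-connected.
\item Given integers $i,j,d$, there is an $N$ such that, for $q\ge N$,
the homotopy sheaf $\pi_{i,j}(f_q\one)$ vanishes on all smooth complex
schemes of dimension at most $d$.
\end{enumerate}
\end{theorem}

On motivic cohomology, realization induces the usual cycle maps. By a
theorem of Suslin~\cite{Sus}, for a variety $T$ and a prime $\ell$,
\begin{equation}\label{eq:suslin}
  H^{p,q}(T,\Z/\ell)\xrightarrow{\ \simeq\ }H^p(T(\C),\Z/\ell)
  \qquad\text{for all }p\text{ and all }q\ge\dim T.
\end{equation}

The second part of the next lemma is a case of Bachmann's
conservativity theorem~\cite{Bac}.

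\begin{lemma}\label{lem:convergence}
Let $E\in\SH(\C)$ be compact.
\begin{enumerate}
\item Fix $i\in\Z$ and $r\ge0$. If $\pi_i\Phi(s_q\one\wedge E)=0$ for
all $q\ge r$, then $\pi_i\Phi(f_r\one\wedge E)=0$.
\item If $H\Z\wedge E=0$, then $E=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the objects $K$ such that, for each pair $(i,j)$, one has
$[\Sigma^{i,j}K,f_q\one]=0$ for all large $q$. They form a thick
subcategory stable under Tate twists. By Theorem~\ref{thm:levine}(3)
and the Nisnevich descent spectral sequence, it contains $U_+$ for every
smooth scheme $U$ of finite type. It therefore contains $DE$, so
\begin{equation}\label{eq:vanishing}
  \pi_{i,0}(f_q\one\wedge E)=0\qquad(q\gg0).
\end{equation}
Since $\Rea E$ is a finite spectrum, Theorem~\ref{thm:levine}(2) also
gives $\pi_{i+1}\Rea(f_q\one\wedge E)=0$ for large $q$. Hence
$\pi_i\Phi(f_q\one\wedge E)=0$ for large $q$. Descending induction on
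$q$ proves (1).

In (2), every $s_q\one$ is an $H\Z$-module, so $s_q\one\wedge E=0$.
Thus $f_q\one\wedge E\wedge DE\simeq E\wedge DE$ for all $q$.
Applying~\eqref{eq:vanishing} to $E\wedge DE$ gives $[E,E]=0$.
\end{proof}

\begin{definition}
A compact spectrum $E$ is \emph{admissible} if
$\pi_i\Phi(\Sigma^{2q,q}H\Z/\ell\wedge E)=0$ for all primes $\ell$, all
$q\in\Z$ and all $i\ge0$.
\end{definition}

\begin{lemma}\label{lem:admissible}
Let $E$ be compact, and suppose that its motive is a summand of a
finite sum $\bigoplus_iM(Z_i)\{n_i\}$ with $\dim Z_i\le2$. Then $E$ is
admissible.
\end{lemma}

\begin{proof}
The spectrum $H\Z/\ell\wedge E$ is a retract of
$\bigvee_i\Sigma^{2n_i,n_i}H\Z/\ell\wedge (Z_i)_+$. We may therefore
assume that $E=Z_+$ with $\dim Z\le2$. By Poincar\'e duality,
admissibility then means that
\[
  H^{p,q}(Z,\Z/\ell)\longrightarrow H^p(Z(\C),\Z/\ell)
\]
is injective for $p=2q$ and bijective for $p<2q$. This is clear for
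$q\le0$. For $q=1$ it follows from the Kummer sequence, and for $q\ge2$
from~\eqref{eq:suslin}.
\end{proof}

\begin{theorem}\label{thm:lifting}
Let $E$ be admissible. Suppose that $f\in\pi_0\Rea E$ and
$z\in\pi_{0,0}(H\Z\wedge E)$ have the same image in $H_0(\Rea E,\Z)$.
Then some element of $\pi_{0,0}E$ maps to both $f$ and $z$.
\end{theorem}

\begin{proof}
Let $B$ be the homotopy pullback of
\[
  \Rea E\longrightarrow\Rea(H\Z\wedge E)\longleftarrow
  \map(\one,H\Z\wedge E).
\]
The pair $(f,z)$ comes from an element of $\pi_0B$. Since $f_1\one$ is
the fibre of $\one\to H\Z$, there is a fibre sequence
\begin{equation}\label{eq:obstruction}
  \Phi(f_1\one\wedge E)\longrightarrow\map(\one,E)\longrightarrow B.
\end{equation}
It suffices to prove that $\pi_{-1}\Phi(f_1\one\wedge E)=0$.

By d\'evissage, the vanishing in the definition of admissibility holds
with any finite abelian group in place of $\Z/\ell$. For $q\ge1$,
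Theorem~\ref{thm:levine}(1) therefore gives
\[
  \pi_{-1}\Phi(s_q\one\wedge E)=
  \bigoplus_{p\ge1}\pi_{p-1}\Phi(\Sigma^{2q,q}HA_{p,q}\wedge E)=0.
\]
Lemma~\ref{lem:convergence}(1) completes the proof.
\end{proof}

\section{Hodge classes and stable equivalences}\label{sec:hodge}

In this section, we combine Theorem~\ref{thm:lifting} with the
Lefschetz $(1,1)$-theorem. We then show that the restriction on the
motivic dimension is necessary.

\begin{proof}[Proof of Theorem~\ref{thm:lefschetz}]
Put $E=\Sigma^{2n,n}D(X_+)\wedge Y_+$ and $m=n+\dim Y$. The motive of
$E$ is $M(X\times Y)\{n-\dim X\}$, so $E$ is admissible by
Lemma~\ref{lem:admissible}. Moreover,
\[
  \pi_{0,0}(H\Z\wedge E)=\CH^m(X\times Y),\qquad
  H_0(\Rea E,\Z)=H^{2m}(X\times Y,\Z).
\]
The Hurewicz image $u$ of $f\in\pi_0\Rea E$ is the cohomological
correspondence inducing $f^*$. Thus $f^*$ has type $(n,n)$ exactly when
$u$ is an integral Hodge class. If $f$ is motivic, then $u$ is
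algebraic, and so the condition is necessary.

Conversely, suppose that $u$ is a Hodge class. Integral correspondences
exhibit $M(X\times Y)$ as a retract of $\bigoplus_iM(Z_i)\{n_i\}$ with
$\dim Z_i\le2$. They carry $u$ to integral Hodge classes on the $Z_i$,
which are algebraic by the Lefschetz $(1,1)$-theorem. Mapping back, we
find that $u$ is the class of a cycle $z$. Now apply
Theorem~\ref{thm:lifting} to $(f,z)$.
\end{proof}

\begin{lemma}\label{lem:nilpotent}
If $X$ has motivic dimension at most $1$, then every endomorphism of
$M(X)$ that acts as zero on rational homology is nilpotent.
\end{lemma}

\begin{proof}
A point on a curve $C$ gives a decomposition
$M(C)=\Z\oplus M_1(C)\oplus\Z\{1\}$. Assign weight $2i$ to $\Z\{i\}$
and weight $2i+1$ to $M_1(C)\{i\}$. Then $M(X)$ is a summand of a
finite sum $N$ of such motives.

Morphisms between these motives are summands of the Chow groups of a
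point, a curve, or a product of two curves. A morphism that lowers the
weight is a homologically trivial cycle of codimension at most zero,
and hence vanishes. The morphisms that preserve the weight form the
groups $\Z$ and $\Hom(J(C),J(C'))$, which act faithfully on rational
homology. A homologically trivial endomorphism of $N$ therefore
strictly raises the weight, and is nilpotent. Extension by zero gives
the assertion for $M(X)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:levelone}]
The product $X\times Y$ has motivic dimension at most $2$, so necessity
follows from Theorem~\ref{thm:lefschetz}. Conversely, that theorem
lifts a Hodge-preserving equivalence and its inverse to maps
$g:X_+\to Y_+$ and $h:Y_+\to X_+$. By Lemma~\ref{lem:nilpotent}, the
composites $hg$ and $gh$ induce unipotent endomorphisms of the motives.
Hence $g$ induces an isomorphism of motives. Its cofibre vanishes by
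Lemma~\ref{lem:convergence}(2).
\end{proof}

\begin{proposition}\label{prop:sharp}
Let $T=C_1\times C_2\times C_3$, where the $C_i$ are elliptic curves
with algebraically independent $j$-invariants. There is a map
$\Sigma^\infty T(\C)_+\to S^2$ that is zero on integral cohomology and
is not the realization of a map $T_+\to S^{2,1}$.
\end{proposition}

\begin{proof}
By a theorem of Gabber~\cite[Appendix]{CT02}, there are classes
$x_i\in H^1(C_i,\Z/2)$ whose product $x$ is nonzero on every dense
Zariski open subset of $T$. Represent integral lifts of the $x_i$ by
maps to $S^1$. Their smash product is a map $g:T(\C)_+\to S^3$. Put
$f=\eta g$, where $\eta$ is the Hopf map.

Suppose that $f$ is motivic. By Morel's connectivity
theorem~\cite{Mor}, every map $T_+\to S^{2,1}$ vanishes on some dense
open subset $U$. Then $g|_U$ lifts stably to the fibre
$S^1\cup_\eta e^3$ of $\eta:S^3\to S^2$. It follows that $x|_U=Sq^2y$
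for some $y\in H^1(U,\Z/2)$. But $Sq^2$ vanishes on classes of degree
one, which contradicts the choice of $x$.
\end{proof}

\section{Threefolds with a decomposition of the diagonal}
\label{sec:threefolds}

In this section, we first check that Theorem~\ref{thm:levelone} applies
to these threefolds. We then determine their classical stable homotopy
types.

\subsection{The motive}

The following argument is the Chow-theoretic form of one due to
Voisin~\cite[Section 3]{Voi}.

\begin{lemma}\label{lem:diagonal}
A variety $X$ of dimension $d\ge2$ with a decomposition of the diagonal
has motivic dimension at most $d-2$. If $d=3$, then $H^*(X,\Z)$ is
torsion-free, $H^1=H^5=0$, the even cohomology consists of Hodge
classes, and $H^{3,0}=0$.
\end{lemma}

\begin{proof}
Write $p=[\Delta_X]-[X\times o]=\sum_i n_iZ_i$, where the $Z_i$ are
irreducible and their first projections have codimension $k_i\ge1$ in
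$X$. Let $V_i$ be a resolution of the first projection of $Z_i$. The
cycle $Z_i$ lifts birationally to $V_i\times X$. Hence $p$ factors
through $\bigoplus_iM(V_i)\{k_i\}$, and its transpose ${}^tp$ factors
through $\bigoplus_jM(V_j)$. The correspondence
\[
  p\circ{}^tp=[\Delta_X]-[X\times o]-[o\times X]
\]
is therefore a sum of composites whose middle factors lie in
\[
  \Hom\bigl(M(V_j),M(V_i)\{k_i\}\bigr)=\CH^d(V_j\times V_i).
\]
These are cycles of dimension at most $d-2$. An irreducible such cycle,
with resolution $C$, factors through $M(C)\{\dim V_j-\dim C\}$. The two
remaining projectors factor through $\Z$ and $\Z\{d\}$. This proves the
first assertion.

For $d=3$, we have shown that $M(X)$ is a summand of a sum of motives
$\Z\{i\}$ and $M(C)\{1\}$ with $C$ a curve. The other assertions
follow.
\end{proof}

\subsection{The classical stable type}

Fix a threefold $X$ as in Lemma~\ref{lem:diagonal}. In this subsection
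all spectra are classical. The computation is a stable version of
Wall's analysis of six-manifolds~\cite{Wall}; see~\cite{Huang} for
related suspension splittings. We give the proofs because we need
explicit invariants, and because $X$ is not assumed to be simply
connected or spin.

Put $\mathcal D=\Sigma^6D(X(\C)_+)$. By Atiyah duality, this is the
Thom spectrum of the rank-zero virtual bundle $6-T_{X(\C)}$.

\begin{lemma}\label{lem:split}
There is a splitting
$\Sigma^\infty X(\C)_+\simeq S^0\vee X_0\vee\bigvee S^3$, where $X_0$
has free homology concentrated in degrees $2$, $4$ and $6$.
\end{lemma}

\begin{proof}
Since $H_1=0$, the stable Hurewicz map is onto in degree $3$. It
remains to show that every class in $H^3(X,\Z)$ comes from a stable map
to $S^3$. Equivalently, we must show that
$\pi_3\mathcal D\to H_3\mathcal D$ is onto.

In the Atiyah--Hirzebruch spectral sequence for $\pi_*\mathcal D$, the
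only possible differential on $H_3\mathcal D$ is a $d_3$ with target
$\eta^2$ on the bottom cell. If $w_2(X)\ne0$, this class has already
been killed by a $d_2$. If $w_2(X)=0$, it survives, because its image
under $\mathcal D\to MSpin$ is nonzero. In both cases $d_3=0$.
\end{proof}

Choose a minimal cell structure $X_0=W\cup_\phi e^6$. The $4$-cells of
$W$ are attached by a matrix of multiples of $\eta$. Its rank modulo
$2$ is the rank $\rho$ of $Sq^2$ on $H^2$. After a change of bases,
\[
  W=(\CP^2)^{\vee\rho}\vee(S^2)^{\vee s}\vee(S^4)^{\vee s},
  \qquad s=b-\rho.
\]
We use the standard facts~\cite{Toda}
\[
  \pi_3^S=\Z/24\cdot\nu,\qquad \eta^3=12\nu,\qquad
  \langle\eta,2,\eta\rangle=\{\pm6\nu\}.
\]
The stable group $\pi_5\CP^2$ is $\Z/12$, generated by $\nu$ on the
bottom cell. Thus the $3$-primary part of $\phi$ is a vector in
$(\Z/3)^b$, and its $2$-primary part is a triple
\[
  (\alpha,\beta,\gamma)\in(\Z/4)^\rho\oplus(\Z/8)^s\oplus(\Z/2)^s.
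\]
Since $P^1x=x^3$ modulo $3$ on $H^2$, the $3$-primary part vanishes
exactly when $\epsilon=0$. By the Wu formula, $\gamma=0$ exactly when
$c_1\in2P$, that is, when $X$ is spin. Since $Sq^4$ vanishes on $H^2$,
all entries of $\alpha$ and $\beta$ are even.

Let $x_1,\dots,x_\rho,y_1,\dots,y_s$ be the basis of $P$ given by the
wedge decomposition. Then $\Lambda$ is spanned by the $2x_i$ and the
$y_j$. There is a map $\zeta:\CP^2\to S^2$ of degree two on the bottom
cell. Hence every $x\in\Lambda$ is represented by a map
$\tilde x:W\to S^2$. Define $e(x)$ by $\tilde x\phi=e(x)\nu$.

Two choices of $\tilde x$ differ by multiples of $\eta^2$ on the
$4$-cells. So $e(x)$ is well defined modulo $24$ in the spin case, and
modulo $12$ in general. On $2$-primary parts,
\begin{equation}\label{eq:e-values}
  e(2x_i)=2\alpha_i,\qquad e(y_j)=\beta_j.
\end{equation}

\begin{lemma}\label{lem:e}
\leavevmode
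\begin{enumerate}
\item For $x\in\Lambda$, one has $e(x)\equiv c_1x^2\pmod4$.
\item If $X$ is spin, then $\alpha_i\equiv2x_i^3$ and $\beta_j\equiv0$
modulo $4$. Moreover, $\alpha\ne0$ if and only if $X$ has type
\textup{I}, if and only if $\operatorname{ch}_3$ is not $2$-integral on
$K^0(X_0)$.
\item If $X$ is spin and $x\in\Lambda$, then
$e(x)\equiv\pm p_1x/2\pmod{24}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The complex $e$-invariant of $\nu$ is $\pm1/12$~\cite{Adams}.

(1) Extend $\tilde x$ to a map $X_0\to S^2\cup_{e(x)\nu}e^6$. Pulling
back, we obtain a topological $K$-class on $X$ with Chern character
$x\pm\frac{e(x)}{12}[\mathrm{pt}]$. Its index
$x\operatorname{td}_2\pm e(x)/12$ is an integer. So is
$x^3/6+c_1x^2/4+x\operatorname{td}_2$, by Riemann--Roch for the line
bundle with class $x$. Therefore
\[
  \pm e(x)\equiv2x^3+3c_1x^2\pmod{12}.
\]
Both $x^3$ and $c_1x^2$ are even for $x\in\Lambda$, and (1) follows.

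(2) Since $\gamma=0$, the map $\phi$ lifts to the $2$-skeleton. There it
is an element $a\in H_2(X)\otimes\Z/24$. Restrict a class
$\xi\in K^0(X_0)$ to $\bigvee S^2\cup_ae^6$. This gives
\[
  \operatorname{ch}_3(\xi)\equiv
  \pm\langle\operatorname{ch}_1(\xi),a\rangle/12\pmod\Z.
\]
For line bundles we get $\langle x,a\rangle\equiv\pm2x^3\pmod{12}$ for
all $x\in P$. Since the $y_j^3$ are even, all the assertions follow.

(3) Extend $\tilde x$ by zero over the summands $S^0$ and $S^3$ of
Lemma~\ref{lem:split}. Its dual is a map $S^4\to\mathcal D/S^0$. The
Hurewicz image of this map is Poincar\'e dual to $x$, and its boundary
in $\pi_3^S$ is $\pm e(x)\nu$. The Pontryagin--Thom construction
represents it by a compact four-manifold $N$ with framed boundary, whose
stable tangent bundle is pulled back from $X$. Thus $N$ is spin, and its
relative Pontryagin number is $p_1x$. The real $e$-invariant of
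$\partial N$ is half the relative $\widehat A$-genus~\cite{CF}, which
is $\pm p_1x/48$. The real $e$-invariant of $\nu$ is $\pm1/24$, and (3)
follows.
\end{proof}

\begin{proposition}\label{prop:topological}
For two threefolds $X$ and $Y$ with a decomposition of the diagonal,
$X_0\simeq Y_0$ if and only if they have the same $b$, $\rho$,
$\epsilon$ and type.
\end{proposition}

\begin{proof}
The numbers $b,\rho,\epsilon$ and the spin condition are determined by
homology and Steenrod operations. An equivalence $X_0\simeq Y_0$
restricts to an equivalence of $4$-skeleta, and so preserves $e$ up to
sign. By Lemma~\ref{lem:e}, it also preserves the type.

For the converse, we bring $\phi$ into a normal form by automorphisms
of $W$. We may apply $GL_\rho(\Z)$ or $GL_s(\Z)$ to each of the three
blocks. We may also add to the identity a map from one wedge summand to
another. Three such maps will be used:
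\begin{itemize}
\item $\zeta:\CP^2\to S^2$ adds $2\alpha_i$ to $\beta_j$;
\item $\eta^2:S^4\to S^2$ adds $4\gamma_k$ to $\beta_j$;
\item a map $S^4\to\CP^2$ of degree two on the top cell adds
$2\gamma_k$ to $\alpha_i$, by the value of $\langle\eta,2,\eta\rangle$.
\end{itemize}
Write $v=(1,0,\dots,0)$, a vector of the appropriate length.

In type I, we can make $\alpha=2v$. The entries of $\beta$ are
multiples of $4$, so $\zeta$ clears them. In types II and III, we have
$\alpha=0$. By~\eqref{eq:e-values} and Lemma~\ref{lem:e}(3), we can
make $\beta=4v$ in type II, while $\beta=0$ in type III.

In types IV and V, first make $\gamma=v$. The third map then clears
$\alpha$, and the second changes the entries of $\beta$ by arbitrary
multiples of $4$. By~\eqref{eq:e-values} and Lemma~\ref{lem:e}(1), we
reach $\beta=2v$ in type IV and $\beta=0$ in type V.

It remains to normalize a nonzero $3$-primary part at the same time.
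Suppose that $b\ge2$. Between any two of the $b$ summands $\CP^2$ and
$S^2$ there is a map $g$ of degree two on the bottom cell. The
automorphisms $1+8g$ fix the $2$-primary part of $\phi$. On the
$3$-primary part they generate $SL_b(\Z/3)$, which is transitive on
nonzero vectors. If $b=1$, normalize the $3$-primary part first, using
$\pm1$. The $2$-primary normalization then needs only $\eta^2$, which
does not change the $3$-primary part.
\end{proof}

\subsection{Classification and examples}

\begin{proof}[Proof of Theorem~\ref{thm:threefolds}]
Given a stable equivalence of $X(\C)$ and $Y(\C)$, its component
$X_0\to Y_0$ in the splittings of Lemma~\ref{lem:split} is a homology
isomorphism, and hence an equivalence. The number of summands $S^3$ is
$2\dim J(X)$. Thus (2) and (3) are equivalent by
Proposition~\ref{prop:topological}.

By Lemma~\ref{lem:diagonal}, an isomorphism $J(X)\simeq J(Y)$ amounts
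to an isomorphism of the integral Hodge structures on $H_3$. Hence (1)
implies (2). Conversely, assume (2). Realize the isomorphism on $H_3$ by
an equivalence of the wedges of $3$-spheres. Add the identity of $S^0$
and any equivalence $X_0\simeq Y_0$. The result preserves the Hodge
structures, because the even cohomology consists of Hodge classes.
Lemma~\ref{lem:diagonal} and Theorem~\ref{thm:levelone} now give (1).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:examples}]
(1) These four kinds of threefolds are rational, with $b=1$ and
$J=0$~\cite{IP}. Let $H$ be the ample generator of $P$ and write
$c_1=rH$. For $\PP^3$ and $V_5$, the pair $(H^3,r)$ is $(1,4)$ and
$(5,2)$. Both have $\rho=1$, $\epsilon=1$ and type I. For $Q$ and
$V_{22}$, the pair is $(2,3)$ and $(22,1)$. Both have $\rho=0$,
$\epsilon=1$ and type IV.

(2) Let $V$ be the Fermat cubic threefold. It is irrational~\cite{CG}
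and has a decomposition of the diagonal~\cite{CT17}. Under the diagonal
action of $\mu_3^5$, the space $H^3(V,\C)$ is a sum of ten distinct
nontrivial characters. Hence $J(V)$ is isogenous to the fifth power of
an elliptic curve with complex multiplication by $\Q(\sqrt{-3})$. Such
an abelian variety is isomorphic to a product $C_1\times\dots\times C_5$
of elliptic curves~\cite[Proposition 3]{Bea}.

Let $X$ be the blow-up of $V$ along a point and five lines, all
disjoint. Let $Y$ be the blow-up of $\PP^3$ along a point and five
plane cubics isomorphic to the $C_i$, again all disjoint. Then
$J(X)\simeq J(Y)$ and $b=7$ in both cases.

Let $H$ be the hyperplane class, $G$ the exceptional divisor over the
point, and $F_i$ the other exceptional divisors. We have
$c_1=rH-2G-\sum F_i$, $G^3=1$, $H^2F_i=0$, and
\[
  (r,H^3,HF_i^2,F_i^3)=
  \begin{cases}
    (2,3,-1,0)&\text{on }X,\\
    (4,1,-3,-12)&\text{on }Y.
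  \end{cases}
\]
In both cases $\epsilon=1$. Modulo $2$, the classes $H^2$ and $G^2$ are
independent and $F_i^2\equiv H^2$. So $\rho=2$, and $x=H-F_1$ lies in
$\Lambda$. Finally,
\[
  c_1x^2=rH^3+(r+2)HF_1^2-F_1^3
\]
equals $2$ on $X$ and $-2$ on $Y$. Both have type IV, and
Theorem~\ref{thm:threefolds} applies.
\end{proof}

\section{Simply connected surfaces}\label{sec:surfaces}

In this section, we return to the fibre
sequence~\eqref{eq:obstruction} for a product of two surfaces, where
the first slice can contribute. One has
$s_1\one=\Sigma^{1,1}H\Z/2$. The connecting map
\[
  \kappa:H\Z=s_0\one\longrightarrow\Sigma^{1,0}s_1\one
  =\Sigma^{2,1}H\Z/2
\]
is reduction modulo $2$ followed by $Sq^2$~\cite[Section 4]{RSO}.

\begin{proof}[Proof of Theorem~\ref{thm:surfaces}]
Put $T=X\times Y$ and $E=D(X_+)\wedge Y_+$. The dual of $E$ is the Thom
spectrum of $-\mathrm{pr}_Y^*T_Y$ over $T$. On a Thom class, $Sq^2$ is
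multiplication by the first Chern class~\cite[Section 14]{Voe}. Hence
$\kappa$ acts on $Z\in\pi_{0,0}(H\Z\wedge E)=\CH^2(T)$ by
\[
  \kappa(Z)=Sq^2(Z)+\mathrm{pr}_Y^*c_1(T_Y)\cdot Z\in\CH^3(T)/2.
\]
Since $\kappa$ vanishes on the image of $\pi_{0,0}E$, the condition is
necessary.

Conversely, let $Z$ be as in the statement. The realization
of~\eqref{eq:square} says that the induced map on cohomology commutes
with $Sq^2$. Both classical suspension spectra have the form
$S^0\vee(\bigvee S^2\cup e^4)$, with attaching map detected by $Sq^2$.
The action of $Z$ is therefore induced by a stable map $f$. The pair
$(f,Z)$ comes from an element of $\pi_0B$, whose boundary
in~\eqref{eq:obstruction} is a class
\[
  o\in\pi_{-1}\Phi(f_1\one\wedge E).
\]

For $q\ge2$, the spectrum $\map(\one,s_q\one\wedge E)$ computes motivic
cohomology of $T$ with finite coefficients in weight $q+2\ge\dim T$.
Thus $\Phi(s_q\one\wedge E)=0$ by~\eqref{eq:suslin}.
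Lemma~\ref{lem:convergence}(1) shows that the first map in
\[
  \pi_{-1}\Phi(f_1\one\wedge E)\longrightarrow
  \pi_{-1}\Phi(s_1\one\wedge E)\longrightarrow
  \pi_{-1,0}(s_1\one\wedge E)=\CH^3(T)/2
\]
is injective. The second map is injective because
$\pi_0\Rea(s_1\one\wedge E)=H^5(T,\Z/2)=0$. By naturality of the
boundary, the image of $o$ is $\kappa(Z)=0$. Hence $o=0$, and $Z$ lifts
to a map $X_+\to Y_+$. This map is an equivalence by
Lemma~\ref{lem:convergence}(2).
\end{proof}

\end{document}
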